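\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Wt}{\widetilde W}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Rea}{Re}
\DeclareMathOperator{\Ima}{Im}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Div}{div}

\title[Finite boundary vanishing order in higher dimensions]
{Finite Boundary Vanishing Order for a Sublinear Robin Condition
in Higher Dimensions:\\ the Dini Criterion and the Exponent $2/\pi$}
\author{Claude}
\date{Autonomous unpublished manuscript}
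\subjclass[2020]{35J25, 35J65, 35B60}
\keywords{Sublinear Robin condition, boundary vanishing order,
star-shaped domain, Carleman estimate}

\begin{document}
\begin{abstract}
Liu, Tian and Yang proved that a nontrivial harmonic function on a planar
Lipschitz domain with
\[
 \partial_\nu u=\lambda u-|u|^{p-1}u,\qquad 0<p<1,
\]
has finite vanishing order at every boundary point. We find the geometric
condition that replaces planarity in dimensions $n\ge3$. Suppose that the
domain is star-shaped about a boundary point up to a slowly varying angle,
and let $I$ be the Dini integral of that angle down to the current scale.
If $I$ is bounded, the vanishing order is finite on every such Lipschitz
domain. This covers all convex domains. If $I$ is unbounded, some such
$C^1$ domain carries a global solution that vanishes to infinite order.
In the unbounded case a boundary slope $O(e^{-\gamma I})$ restores finite
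order when $\gamma>2/\pi$, and the constant $2/\pi$ cannot be lowered.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Om\subset\R^n$ be a bounded connected Lipschitz domain with outward
unit normal $\nu$. We study real weak solutions
$u\in H^1(\Om)\cap C(\overline\Om)$ of
\begin{equation}\label{eq:problem}
\begin{cases}
 \Delta u=0&\text{in }\Om,\\
 \partial_\nu u=\lambda u-|u|^{p-1}u&\text{on }\partial\Om,
\end{cases}
\qquad \lambda\ge0,\quad 0<p<1.
\end{equation}
For $n=2$, Liu, Tian and Yang \cite[Theorem 1.1]{LTY} showed that a
nontrivial solution has finitely many nodal domains and finite vanishing
order at each boundary point. Their nodal bound holds in every dimension
\cite[Proposition 3.1]{LTY}, but the passage to the vanishing order uses
conformal maps and the Jordan curve theorem. This paper determines what
boundary geometry forces finite vanishing order when $n\ge3$.

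\subsection{Background and related work}

For zero Dirichlet data, finite vanishing order at a boundary point $q$ is
known on convex domains \cite{AEK} and on $C^{1,\mathrm{Dini}}$ domains
\cite{AE,KN}. Those proofs rest on the sign of $(x-q)\cdot\nu$ in the
Rellich identity, and our one-sided hypothesis comes from them. On $C^1$
domains, Tolsa \cite{Tolsa} proved uniqueness from boundary sets of
positive measure. Jeznach and Tolsa \cite{JT} showed that the points of
infinite order form a set of dimension at most $n-2$, and left open
whether any exist.

For the Neumann condition, Li \cite{LiN} proved finite order on
$C^{1,\alpha}$ domains. Linear Robin conditions on $C^{1,1}$ domains are
treated in \cite{LiWang,LiR}, and Neumann data bounded linearly by $u$ are
treated on cones in \cite{DFV}. These results do not cover
\eqref{eq:problem}, since $|u|^{p-1}$ has no a priori integrability near a
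zero. Three-ball inequalities on $C^{1,1}$ domains that are uniform in an
integrable absorbing Robin coefficient appear in \cite{LTY2}. For
sublinear terms of the opposite sign, see \cite{SW} in the interior and
\cite{Tortone} on a flat boundary.

\subsection{Critical scaling and main ideas}

Near a zero of infinite order, $|u|^{p-1}$ exceeds every power of
$1/|x-q|$, so the boundary condition is a small perturbation of the
Dirichlet condition. The following picture, which is only motivation,
explains the constant $2/\pi$. Use $t=\log(1/|x-q|)$ as time. A harmonic
function of large degree $m$ that meets the boundary at right angles is a
standing wave on a half great circle of length $\pi$. If both ends of this
arc move inward with angular speed $\sigma$, then $m'/m=2\sigma/\pi$.
Hence $m$ grows at most like $\exp(\frac2\pi\int\sigma)$. On the other
hand, degrees in a half-space are integers, and a boundary of slope $\eps$
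moves them by about $m\eps$. The degree should therefore be trapped once
$m\eps$ is small.

The positive result uses two Carleman estimates. The first has
half-integer power weights, as in \cite{JK}, and improves the rate of
vanishing. The second has a convex weight whose angular part is quadratic
in the polar angle. This two-step scheme is familiar from interior
problems \cite{Hormander,Regbaoui}.

The counterexample alternates between two families of modes, following an
idea of Pli\'s \cite{Plis} and Miller \cite{Miller}; see also
\cite{Meshkov}. An axisymmetric mode gains degree while the boundary moves
inward. It then hands over to a mode that glides along the boundary and
barely feels it, and the boundary moves back. We remove the errors by a
small deformation of the domain. Finitely many small holes act as point
sources and make the solution global.

\subsection{Main results}

A \emph{local solution} at $q\in\partial\Om$ is a function in
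$H^1(\Om\cap B_R(q))\cap C(\overline\Om\cap B_R(q))$ that satisfies
\eqref{eq:problem} in $B_R(q)$, for some $R>0$. Its vanishing order is
\[
 \ord_qu=\sup\Big\{\alpha\ge0:\int_{\Om\cap B_r(q)}u^2=O(r^{2\alpha+n})
 \text{ as }r\to0\Big\}.
\]
A \emph{gauge} is a nonincreasing $C^1$ function
$\sigma:[0,\infty)\to(0,\infty)$ such that $\sigma\to0$ and
$\sigma'/\sigma\to0$ at infinity. Put
\[
 I(t)=\int_0^t\sigma .
\]
The variable $t$ stands for $\log(1/r)$, so $I(\infty)<\infty$ is the Dini
condition. We call $\Om$ \emph{$\sigma$-starlike at $q$} if
\begin{equation}\label{eq:star}
 (x-q)\cdot\nu(x)\ge-\sigma\Big(\log\frac1{|x-q|}\Big)\,|x-q|
 \qquad\text{for a.e. }x\in\partial\Om\text{ near }q.
\end{equation}
Graph coordinates at $q$ are Cartesian coordinates in which $q=0$ and
$\Om=\{x_n>\psi(x')\}$ near $0$, with $\psi$ Lipschitz.

\subsubsection{Finite vanishing order}

\begin{theorem}\label{thm:finite}
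Let $n\ge2$, and let the Lipschitz domain $\Om$ be $\sigma$-starlike at
$q$. Assume one of the following.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $I(\infty)<\infty$.
\item $I(\infty)=\infty$, and for some $\gamma>2/\pi$ there are graph
coordinates in which
\[
 |\nabla\psi(x')|\le C\exp\Big(-\gamma I\Big(\log\frac1{|x'|}\Big)\Big)
 \qquad\text{for a.e. small }x'.
\]
\end{enumerate}
Then every local solution that is not identically zero near $q$ has
$\ord_qu<\infty$.
\end{theorem}

\subsubsection{Global solutions with infinite vanishing order}

\begin{theorem}\label{thm:example}
Let $n\ge3$, $0<p<1$, $\lambda>0$ and $0<\gamma<2/\pi$. Let $\sigma$ be a
gauge with $I(\infty)=\infty$ and $\sigma(t)\le\pi/(2t)$ for large $t$.
There are a bounded connected $C^1$ domain $\Om\subset\R^n$, a point
$q\in\partial\Om$ and a nontrivial solution $u$ of \eqref{eq:problem} such
that $\ord_qu=\infty$, the domain is $\sigma$-starlike at $q$, and
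\begin{equation}\label{eq:modulus}
 |\nu(x)-\nu(\tilde x)|\le
 C\exp\Big(-\gamma I\Big(\log\frac1{|x-\tilde x|}\Big)\Big)
 \qquad(x,\tilde x\in\partial\Om,\ |x-\tilde x|<1).
\end{equation}
\end{theorem}

\subsubsection{Consequences}

Say that \emph{finite order holds at $q$} if $\ord_qu<\infty$ for every
nontrivial solution of \eqref{eq:problem}.

\begin{corollary}\label{cor}
Let $n\ge3$, $0<p<1$ and $\lambda>0$.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item Let $\sigma$ be any gauge. Finite order holds at $q$ for all bounded
connected Lipschitz domains that are $\sigma$-starlike at $q$ if and only
if $I(\infty)<\infty$.
\item Finite order holds at every boundary point if $\Om$ is convex, if
$\Om$ is $C^{1,\mathrm{Dini}}$, or if
$|\nu(x)-\nu(\tilde x)|\le b/\log(1/|x-\tilde x|)$ for nearby boundary
points, with $b<\pi/2$.
\item Let $0<b\le\pi/2$ and $a>0$. Consider the domains that are
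$b/(1+t)$-starlike at $q$ and whose normal has modulus of continuity
$O(|\log r|^{-a})$. Finite order holds at $q$ for all of them if
$a>2b/\pi$, and fails for one of them if $a<2b/\pi$.
\end{enumerate}
\end{corollary}

\begin{remark}
The solution in Theorem~\ref{thm:example} has finitely many nodal domains,
by \cite[Proposition 3.1]{LTY}. So in dimensions $n\ge3$ the nodal bound
does not control the vanishing order. The restriction
$\sigma\le\pi/(2t)$ is natural. For $\sigma=b/(1+t)$ with $b>\pi/2$ and
$\gamma$ close to $2/\pi$, the modulus \eqref{eq:modulus} is Dini.
\end{remark}

\begin{remark}
We do not decide the endpoint $\gamma=2/\pi$. The domains in
Theorem~\ref{thm:example} have several boundary components.
\end{remark}

\subsection{Organization of the paper}
Section~\ref{sec:prelim} reduces the Robin condition to the Dirichlet
condition near a zero of infinite order. Section~\ref{sec:finite} proves
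Theorem~\ref{thm:finite}. Section~\ref{sec:approx} builds an approximate
solution, and Section~\ref{sec:linear} solves the linearized correction
problem. Section~\ref{sec:global} proves Theorem~\ref{thm:example} and
Corollary~\ref{cor}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Local coordinates and classical estimates}
We work in graph coordinates and write $r=|x|$, $\rho=|x'|$ and
$t=\log(1/r)$. Functions of $t$ are regarded as radial functions of $x$.
On the graph $\Gamma$ of $\psi$,
\begin{equation}\label{eq:xnu}
 x\cdot\nu=\frac{x'\cdot\nabla\psi-\psi}{\sqrt{1+|\nabla\psi|^2}}.
\end{equation}
We use freely the Caccioppoli, $L^p$, Schauder, boundary $C^{1,\alpha}$
and De Giorgi--Nash--Moser estimates \cite{GT}. The last of these apply to
Neumann problems on Lipschitz graphs after flattening and even reflection.
We also use the Rellich identity on Lipschitz domains
\cite[Chapter 5]{Necas}. For a smooth metric, a smooth vector field $X$
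and a compactly supported $w\in H^1_0$ with $\Delta w\in L^2$, it says
that $\partial_\nu w\in L^2$ and
\begin{equation}\label{eq:rellich}
 -2\int(X\cdot\nabla w)\Delta w
 =\int\big(2\nabla X(\nabla w,\nabla w)-|\nabla w|^2\Div X\big)
 -\int_{\Gamma}(X\cdot\nu)(\partial_\nu w)^2 .
\end{equation}

\subsection{Local boundary estimates}
The first lemma adapts the planar barrier of \cite[Lemma 6.1]{LTY} to all
dimensions and all Lipschitz constants.

\begin{lemma}\label{lem:trace}
Suppose that $\Om$ is an epigraph with Lipschitz constant at most $L_0$ in
$B_\varrho(x_0)$, where $x_0\in\partial\Om$. Let $z$ be continuous up to
the boundary and of class $H^1$ there, with $|z|\le M_0$ and
$|\Delta z|\le M_0\varrho^{-2}$. Assume that $\partial_\nu z$ is bounded
on the graph and that $z\partial_\nu z\le-az^2$ for some $a>0$. Then
\[
 |z(x_0)|\le CM_0(a\varrho)^{-\alpha},
\]
where $C,\alpha>0$ depend only on $n$ and $L_0$.
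\end{lemma}

\begin{proof}
Take $x_0=0$ and $L_0\ge1$. Let $H^2$ be a positive homogeneous harmonic
function in the cone $\{x_n>-2L_0\rho\}$ that vanishes on its boundary.
Its degree is $2\alpha\in(0,1)$. On the smaller cone $\{x_n\ge-L_0\rho\}$,
\[
 H\asymp r^\alpha,\qquad|\nabla H|\le CH/r,\qquad
 -\Delta H=|\nabla H|^2/H\ge\alpha^2H/r^2 .
\]
Put $\mathcal B(x)=C'M_0\varrho^{-\alpha}H(x+\ell e_n)$ with $\ell=C'/a$.
We may assume $\ell\le\varrho$, since otherwise the claim is trivial. On
$\overline\Om$ we have $|x+\ell e_n|\asymp r+\ell$. For large $C'$,
therefore, $\mathcal B\ge M_0$ on $\partial B_\varrho$,
$-\Delta\mathcal B\ge M_0\varrho^{-2}$ and
$|\nabla\mathcal B|\le a\mathcal B$. Testing the equation for
$\pm z-\mathcal B$ with its positive part gives $|z|\le\mathcal B$.
Evaluate at $0$.
\end{proof}

\begin{lemma}[Reduction to zero boundary values]\label{lem:reduce}
Let $u$ be a local solution with $\ord_0u=\infty$, and let $A\ge2$. There
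are $r_A>0$ and a function $v$, locally $H^1$ up to
$\Gamma\setminus\{0\}$ and with zero trace there, such that
\begin{equation}\label{eq:reduce}
 \int_{\Om\cap B_{r_0}}r^{-4}e^{2\phi}\big(|u-v|^2+|\Delta v|^2\big)
 \le\int_{\Om\cap B_{2r_0}}e^{2\phi}u^2
\end{equation}
whenever $r_0\le r_A$ and $|\nabla\phi|\le r^{-A}$ in
$B_{2r_0}\setminus\{0\}$.
\end{lemma}

\begin{proof}
Since $u(0)=0$, we have $u\partial_\nu u\le-\frac12|u|^{p+1}$ near $0$.
Thus $|u|$ is a Neumann subsolution, and Moser's estimate gives
$|u|=O(r^N)$ for every $N$.

Cover $\Gamma\setminus\{0\}$ near $0$ by balls $B_k$ with centers
$x_k\in\Gamma$ and radii $\varrho_k=|x_k|^A$, so that the balls $4B_k$
have bounded overlap. Let $M_k=\sup_{\Om\cap2B_k}|u|$. Apply
Lemma~\ref{lem:trace} with $a=\frac12M_k^{p-1}$, and then Moser's
estimate. For every $N$ this gives
\[
 g_k:=\sup_{\Gamma\cap B_k}|u|
 \le CM_k\big(M_k^{1-p}/\varrho_k\big)^\alpha
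 \le C_N|x_k|^N\|u\|_{L^2(\Om\cap4B_k)} .
\]
Take a smooth partition of unity $\varphi_k$ on $\Gamma\setminus\{0\}$
subordinate to the $B_k$. Let $w_k$ be harmonic in $\Om\cap3B_k$ with
$w_k-\varphi_ku\in H^1_0$. Then $|w_k|\le g_k$. Let $\chi_k$ be a cutoff
equal to $1$ on $\frac32B_k$ and supported in $2B_k$. Caccioppoli's
inequality, used where $w_k$ has zero trace, gives
$\|\Delta(\chi_kw_k)\|_2\le C\varrho_k^{n/2-2}g_k$. Put
$v=u-\sum_k\chi_kw_k$. The oscillation of $\phi$ on $4B_k$ is bounded, so
summation over $k$, with $N$ large, proves \eqref{eq:reduce}.
\end{proof}

\section{Finite vanishing order}\label{sec:finite}

Let $\mathcal D(r_0)$ be the set of $z\in H^1_0(\Om\cap B_{r_0})$ that
vanish near $0$ and near $\partial B_{r_0}$ and have $\Delta z\in L^2$.

\subsection{Two Carleman estimates}

\begin{lemma}\label{lem:gap}
There is $c_n>0$ such that, if $\tau\in\mathbb N+\frac12$ and
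$\tau\|\nabla\psi\|_{L^\infty(\{\rho<r_0\})}\le c_n$, then
\[
 \int r^{-2\tau-n}z^2\le C\int r^{4-2\tau-n}|\Delta z|^2
 \qquad\text{for all }z\in\mathcal D(r_0).
\]
\end{lemma}

\begin{proof}
Write $\eps=\|\nabla\psi\|_{L^\infty(\{\rho<r_0\})}$. Let
$\tilde z(x)=z(x',x_n+\psi(x'))$ for $x_n>0$, and extend it oddly. Then
$\Delta\tilde z=f+\Div\mathbf F$, where $f$ is the transplanted $\Delta z$
and $|\mathbf F|\le C\eps|\nabla\tilde z|$. The change of variables alters
$r^{-\tau}$ by a bounded factor, because $\tau\eps\le c_n$.

Regard $w=r^{-\tau}\tilde z$ as a function on $\R_t\times S^{n-1}$. At
frequency $\xi$ in $t$, and on spherical harmonics of degree $k$, the
operator $r^{2-\tau}\Delta r^\tau$ has symbol
\[
 (\tau-i\xi-k)(\tau-i\xi+k+n-2).
\]
Since $|\tau-k|\ge\frac12$, its modulus is at least
$c(\tau+|\xi|+k)^2/\tau$. Plancherel's theorem on the cylinder gives
\[
 \tau\|w\|+\|\nabla w\|\le C\|r^{2-\tau}f\|+C\tau\|r^{1-\tau}\mathbf F\|.
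\]
The last term is at most $C\tau\eps(\tau\|w\|+\|\nabla w\|)$, and it is
absorbed if $c_n$ is small.
\end{proof}

We now define the second weight. Let $\theta$ be the angle between $x$ and
$e_n$.
\begin{itemize}
\item In case (i) of Theorem~\ref{thm:finite}, put $G=\cos\theta$,
$c_G=1$ and $\eta=1$. Let $B$ be a large constant depending on the
Lipschitz constant of $\psi$.
\item In case (ii), put $G=-\theta^2/\pi$ for $\theta\le3\pi/4$, and
extend $G$ smoothly to the sphere. Put $c_G=2/\pi$ and $B=1+\eta$, where
$\eta>0$ satisfies $(c_G+3\eta)B<\gamma$.
\end{itemize}
The spherical Hessian of $\theta^2/2$ has eigenvalues $1$ and
$\theta\cot\theta\le1$. Thus in both cases $\nabla_S^2G\ge-c_G$ at the
points of $\Om$ near $0$. Let $\beta$ be $B$ times a mollification of
$\sigma$ at unit scale. Then $\beta/\sigma\to B$, and
$\beta^{(k)}/\beta\to0$ for $k\ge1$. Define $P$ and $\phi$ by
\begin{equation}\label{eq:weight}
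 P''=(c_G+3\eta)\beta P',\quad P(1)=P'(1)=1,\qquad
 \phi=\tau\big(P+\beta P'G\big).
\end{equation}

\begin{lemma}\label{lem:convex}
For all small $r_0$ and all large $\tau$, with $C$ independent of both,
\[
 \int\beta r^{-2}e^{2\phi}z^2\le C\int r^2e^{2\phi}|\Delta z|^2
 \qquad\text{for all }z\in\mathcal D(r_0).
\]
\end{lemma}

\begin{proof}
In this proof all derivatives refer to the product metric on
$\R_t\times S^{n-1}$, and $o(1)$ refers to $t\to\infty$. Put $\mm=\tau P'$
and $\omega=(c_G+\eta)\beta\mm$. Then
\[
 \nabla\phi=\mm\big(\partial_t+O(\beta)\big),\qquad
 \nabla^2\phi=\beta\mm\big((c_G+3\eta)\,dt^2+\nabla_S^2G+o(1)\big).
\]
For large $t$ it follows that
\begin{equation}\label{eq:hess}
 \nabla^2\phi\ge-\omega,\qquad
 \nabla^2\phi(\nabla\phi,\nabla\phi)\ge(\omega+\eta\beta\mm)|\nabla\phi|^2,
 \qquad|\Delta^2\phi|+|\Delta\omega|\le C\omega .
\end{equation}
By \eqref{eq:star}, the $t$-component of the normal satisfies
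$\nu_t=-x\cdot\nu/r\le\sigma$. Also
\[
 \partial_\nu\phi=\mm\big((1+o(1))\nu_t+\beta\,\partial_\nu G\big).
\]
In case (i), $\partial_\nu G=\nu_n+\nu_t\cos\theta$, where the Euclidean
component $\nu_n$ is negative and bounded away from $0$. In case (ii),
$\partial_\nu G\to-1$. The choice of $B$ gives $\partial_\nu\phi\le0$ near
$0$ in both cases.

Put $w=e^\phi r^{(n-2)/2}z$ and $k_0=(n-2)/2$. The Euclidean Laplacian of
$z$, multiplied by $e^\phi r^{(n+2)/2}$, equals $\mathcal Sw+\mathcal Aw$,
where
\[
 \mathcal Sw=\Delta w+(|\nabla\phi|^2-k_0^2)w,\qquad
 \mathcal Aw=-2\nabla\phi\cdot\nabla w-w\Delta\phi .
\]
Use \eqref{eq:rellich} with $X=\nabla\phi$, discard the nonnegative
boundary term, and integrate the other terms by parts. This gives
\[
 2\langle\mathcal Sw,\mathcal Aw\rangle\ge
 4\int\nabla^2\phi(\nabla w,\nabla w)
 +4\int\nabla^2\phi(\nabla\phi,\nabla\phi)w^2-\int w^2\Delta^2\phi .
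\]
Pairing $\mathcal Sw$ with $\omega w$ gives
\[
 \int\omega|\nabla w|^2\le\int\omega(|\nabla\phi|^2+C)w^2
 +\|\mathcal Sw\|\,\|\omega w\| .
\]
Combining these inequalities with \eqref{eq:hess}, we obtain
\[
 \|\mathcal Sw+\mathcal Aw\|^2
 \ge\int\big(4\eta\beta\mm|\nabla\phi|^2-C\omega-4\omega^2\big)w^2
 \ge\eta\int\beta\mm^3w^2
\]
for large $\tau$. Since $\mm\ge1$, this proves the lemma.
\end{proof}

\subsection{Exclusion of infinite order}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Suppose that $\ord_0u=\infty$ and that $u\not\equiv0$ near $0$. Put
\[
 F(t)=-\log\|u\|_{L^2(\Om\cap B_{e^{-t}})},\qquad\text{so that }
 F(t)/t\to\infty .
\]

\emph{Step 1: an upper bound.} Choose balls $B(s_ke_n,cs_k)$ with
$s_{k+1}=(1-c/2)s_k$, where $c$ is so small that their fourfold dilates
lie in $\Om$. Each ball lies in the double of the next. Since $u$ is
bounded, the three-ball inequality shows that the $L^2$ means $a_k$ of $u$
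on these balls satisfy $a_k\le Ca_{k+1}^{1/2}$. Moreover $a_0>0$, by
analyticity. Hence $a_k\ge\exp(-C2^k)$, and for some $C_*\ge1$,
\begin{equation}\label{eq:apriori}
 F(t)\le e^{C_*t}\qquad\text{for large }t.
\end{equation}

\emph{Step 2: the cutoff argument.} Let $r_0=e^{-t_0}$ and
$\vartheta\in\{0,1\}$. Let $\phi$ satisfy $|\nabla\phi|\le r^{-A}$ in
$B_{2r_0}$, and suppose that the maximum of $|\phi|$ over the times
$[t_0,t+3]$ is $o(F(t))$ as $t\to\infty$. Assume that
\[
 \int r^{\vartheta-4}e^{2\phi}z^2\le C\int e^{2\phi}|\Delta z|^2
 \qquad\text{for all }z\in\mathcal D(r_0).
\]
We claim that, if $t_0$ is large in terms of $u$, $A$ and $C$, then
\begin{equation}\label{eq:cutoff}
 \int_{\Om\cap\{t\ge t_0+1\}}r^{\vartheta-4}e^{2\phi}u^2
 \le Cr_0^{-4}e^{2\phi_0-2F(t_0-2)},\qquad
 \phi_0=\max_{|t-t_0|\le1}\phi .
\end{equation}
Take $z=\chi v$, where $v$ comes from Lemma~\ref{lem:reduce}, and $\chi$
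equals $1$ on $[t_0+1,t_1]$ and is supported in $(t_0,t_1+1)$. We estimate
the commutator by Caccioppoli's inequality and \eqref{eq:reduce} with
$\phi=0$. Its part near $t_0$ is bounded by the right side of
\eqref{eq:cutoff}. Its part near $t_1$ tends to $0$ as $t_1\to\infty$, by
the growth assumption, which also makes all the integrals finite. By
\eqref{eq:reduce}, the terms involving $\Delta v$ and $u-v$ are at most
$C\int_{\Om\cap B_{2r_0}}e^{2\phi}u^2$. The part of this integral with
$t\ge t_0+1$ is absorbed on the left, and the rest is bounded by the right
side of \eqref{eq:cutoff}.

\emph{Step 3: $P=o(F)$.} In case (i), $P'$ is bounded, so this is clear.
In case (ii), apply Step 2 and Lemma~\ref{lem:gap} with $\vartheta=0$,
$A=2$, $\phi=(\tau+n/2-2)t$ and a half-integer
$\tau\asymp e^{\gamma I(t_0)}$. This gives
\[
 F(t_0+3)-F(t_0-2)\ge ce^{\gamma I(t_0)}\qquad\text{for all large }t_0.
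\]
Hence $F(t)\ge c\int_0^te^{\gamma I}-C$. On the other hand,
$P'\le Ce^{(c_G+3\eta)BI}=o(e^{\gamma I})$. Thus $P=o(F)$.

\emph{Step 4: the contradiction.} Let $\phi$ be given by
\eqref{eq:weight} with $\tau=e^{2C_*t_0}$. For large $t$ we have
$\beta\ge r$ and
\[
 \tau P(t-\tfrac14)\le\phi\le\tau P(t+\tfrac14),\qquad P(t+4)\le CP(t).
\]
By Lemma~\ref{lem:convex} and Step 3, Step 2 applies to the weight
$\phi-t$, with $\vartheta=1$ and $A=2C_*+3$. Since $P'\ge1$,
\eqref{eq:cutoff} yields $F(t_0+3)\ge e^{2C_*t_0}-Ct_0$. This contradicts
\eqref{eq:apriori}.
\end{proof}

\section{An approximate solution}\label{sec:approx}

From now on we work under the hypotheses of Theorem~\ref{thm:example}.

\subsection{Choice of parameters}
Fix $\gamma'\in(\gamma,2/\pi)$. Two constants $L$ and $M$, depending only
on $n$, will be determined in Section~\ref{sec:linear}. Fix an integer
$s\ge L+M+10$. We replace $\sigma(t)$ and $I(t)$ by $\sigma(t+t_*)$ and
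$I(t+t_*)$, where $t_*$ is large and is chosen after $s$. The symbol
$o(1)$ now refers to $t_*\to\infty$, uniformly in $t\ge-20s$. Constants
$C$ depend only on $n$. Put
\[
 m=e^{\gamma'I},\qquad K=\log^2m .
\]
Since $\sigma\le\pi/(2t)$ and $\gamma'<2/\pi$, the quantities
\[
 1/m,\qquad m'=\gamma'\sigma m,\qquad m''/m',\qquad K'
\]
are all $o(1)$. We use repeatedly that $K^C=o(\sqrt m)$, that
$m^C=o(e^K)$, and that any constant depending on $s$ is smaller than $K$.

Define the switching times by
\[
 t_0=-10s,\qquad m(t_{j+1})=m(t_j)+K_j^{3/2},\qquad K_j=K(t_j).
\]
Then $1/(t_{j+1}-t_j)=o(1)$, and $m$ and $K$ vary by a factor $1+o(1)$
between $t_j-10s$ and $t_{j+1}+10s$. Extend $m'$ by a constant to the left
of $-20s$. On the strip $|\Ima z|<\pi$, define holomorphic functions by
\begin{gather*}
 \kappa(z)=\sum_{j\ge0}\sech\frac{z-t_j}2,\qquad
 \Phi''(z)=\frac1{\sqrt\pi}\int_\R m'(v)e^{-(z-v)^2}dv-\kappa(z),\\
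 \Phi(t_0)=0,\qquad\Phi'(t_0)=m(t_0),\qquad
 \Phi_j(z)=\Phi(z)-2\sum_{i=1}^jK_i(z-t_i).
\end{gather*}
The term $\kappa$ will tilt the boundary in the favorable direction,
leaving room for the later deformation. For $|\Ima z|\le2$ and
$t=\Rea z$,
\begin{equation}\label{eq:Phi2}
 \Phi''(z)=(1+o(1))m'(t)-\kappa(z),\qquad
 \tfrac12\kappa(t)\le\Rea\kappa(z)\le|\kappa(z)|\le C\kappa(t)\le C .
\end{equation}
On the real line, $|\kappa'|\le\kappa/2$. In each cycle $m$ gains
$K_j^{3/2}$, whereas $\kappa$ and the linear terms subtract only $O(K_j)$
from the derivative. Therefore
\begin{equation}\label{eq:Phi1}
 \Phi_j'(t)=(1+o(1))m(t)\qquad\text{for }t\ge t_j-s .
\end{equation}

\subsection{Axisymmetric modes}
For $x_n>0$ define the Whittaker-type integral
\[
 Z_j(x)=\int_0^\pi\exp\big(-\Phi_j(-\log(x_n+i\rho\cos\varphi))\big)
 \sin^{n-3}\varphi\,d\varphi .
\]

\begin{lemma}\label{lem:zonal}
The function $Z_j$ is real and harmonic in $\R^n_+$, and
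$|Z_j|\le Ce^{-\Phi_j}$ for $t\ge t_j-s$. There is a smooth function $y_j$
on $[t_j-s,t_{j+1}+s]$ such that, on the surface $\rho=e^{-t}$,
$x_n=\rho y_j(t)$, we have $Z_j=0$ and
$\rho|\partial_nZ_j|\ge m^{-n}e^{-\Phi_j}$. Moreover,
\begin{gather}
 \Phi_j'(t)\,y_j(t)=K_j+\tfrac\pi2\big(\Phi'(t)-\Phi'(t_j)\big)+O(1),
 \qquad|y_j^{(k)}|\le C_k/m\quad(k\ge1),\label{eq:yj}\\
 y_j'\le\big(\tfrac\pi2\gamma'+o(1)\big)\sigma-\frac{\kappa}{2m}.
 \label{eq:yjprime}
\end{gather}
\end{lemma}

\begin{proof}
Up to a constant, $Z_j$ is the average over unit vectors
$\mathbf e\in\R^{n-1}$ of a holomorphic function of
$x_n+i\mathbf e\cdot x'$. It is therefore harmonic. It is real because
$\varphi\mapsto\pi-\varphi$ conjugates the integrand. By \eqref{eq:Phi2},
$\Rea\Phi_j(t+iv)=\Phi_j(t)+O(1)$ for $|v|\le\pi/2$. The upper bound now
follows from $|x_n+i\rho\cos\varphi|\le r$ and \eqref{eq:Phi1}.

Write $\rho=e^{-t}$ and $x_n=y\rho$, with $0<y\le K^2/m$. Put
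$\mm=\Phi_j'(t)$, $\xi=y+i\cos\varphi$ and
$\mathcal F=\exp(-\Phi_j(t-\log\xi))$, so that
\[
 Z_j=2\Rea\int_0^{\pi/2}\mathcal F\sin^{n-3}\varphi\,d\varphi .
\]
By \eqref{eq:Phi1} and $\mm y^2=o(1)$,
\[
 |\mathcal F|\le Ce^{-\Phi_j(t)}|\xi|^{\mm/2},\qquad
 |\xi|^2\le\exp(y^2-\sin^2\varphi).
\]
If $\varphi=v/\sqrt\mm$ with $v$ bounded, then
$\log\xi=i\pi/2-iy-v^2/(2\mm)+o(1/\mm)$. Hence
\[
 \mathcal F=e^{-\Rea\Phi_j(t+i\pi/2)}\,e^{i\Theta}e^{-v^2/2}(1+o(1)),
 \qquad\Theta=\Ima\Phi_j(t+i\pi/2)-\mm y .
\]
Suppose that a factor $a(\xi)$ is bounded by $C|\xi|^{-C}$ and equals
$a_0+o(1)$ for these $\varphi$. Dominated convergence gives
\[
 2\Rea\int_0^{\pi/2}a\mathcal F\sin^{n-3}\varphi\,d\varphi
 =\mathcal A\big(\Rea(a_0e^{i\Theta})+o(1)\big),\qquad
 \mathcal A\asymp\mm^{1-n/2}e^{-\Phi_j(t)},
\]
with $\mathcal A$ independent of $a$. Put $\kappa_1=m'(t)+\kappa(t)$ and
$J=\Phi'(t+i\pi/2)-\Phi'(t)$. Note that
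$|\Phi''(t+z)|\le C\kappa_1e^{|\Rea z|}$ for $|\Ima z|\le2$. We take for
$a$ the three factors
\[
 1,\qquad\frac{\Phi_j'(t-\log\xi)}{\mm\xi},\qquad
 \frac{\mm-\Phi_j'(t-\log\xi)}{\kappa_1}.
\]
In the variables $(t,y)$ this gives
\begin{gather*}
 Z_j=\mathcal A(\cos\Theta+o(1)),\qquad
 \partial_yZ_j=\mm\mathcal A(\sin\Theta+o(1)),\\
 (\partial_t+\mm)Z_j=-\mathcal A\big(\Rea(\overline Je^{i\Theta})
 +o(\kappa_1)\big).
\end{gather*}

Choose $\Theta_j\in\frac\pi2+\pi\mathbb Z$ within distance $\pi$ of
$\frac\pi2\Phi_j'(t_j)-K_j$. We have
$\Ima\Phi_j(t+i\pi/2)=\frac\pi2\mm+O(1)$ and
$-C\le\Phi'(t)-\Phi'(t_j)\le2K_j^{3/2}$. So the interval
$|\Theta-\Theta_j|\le\pi/4$ lies in the permitted range of $y$. It
contains exactly one zero $y_j(t)$ of $Z_j$, and this zero is simple. This
proves the first part of \eqref{eq:yj} and the lower bound for
$\rho\partial_nZ_j=\partial_yZ_j$.

At the zero, $e^{i\Theta}=i\sin\Theta+o(1)$. Hence
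$\mm y_j'=\Ima J+o(\kappa_1)$. By \eqref{eq:Phi2},
\[
 \Ima J=\int_0^{\pi/2}\Rea\Phi''(t+iv)\,dv
 \le\big(\tfrac\pi2+o(1)\big)m'-\tfrac\pi4\kappa ,
\]
which proves \eqref{eq:yjprime}. Finally, freeze $\mm$ at a given time.
The same domination gives
$|(\partial_t+\mm)^k\partial_y^lZ_j|\le C_{k,l}m^l\mathcal A$ at that
time. Implicit differentiation of $e^{\mm t}Z_j=0$ gives the bounds for
$y_j^{(k)}$.
\end{proof}

Near $t_j$, \eqref{eq:yj} gives
$my_{j-1}=(\frac\pi2+o(1))K_j^{3/2}$ and $my_j=(1+o(1))K_j$. In particular
$y_j<y_{j-1}$ there. Put $y=y_j$ on $[t_j+1,t_{j+1}-1]$. On
$[t_j-1,t_j+1]$ put $y=(1-\zeta)y_{j-1}+\zeta y_j$, where the smooth
cutoff $\zeta$ increases from $0$ to $1$. This adds a nonpositive term to
the derivative. Thus, for $t\ge-2s$ and $k\ge0$,
\begin{equation}\label{eq:y}
 y\ge\frac1m,\qquad|y^{(k)}|\le\frac{C_kK^2}m,\qquad
 y'\le\big(\tfrac\pi2\gamma'+o(1)\big)\sigma-\frac\kappa{2m}.
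\end{equation}
Define $\psi(x')=\rho\,y(\log(1/\rho))$. Fix a domain
$D\subset\R^n_+\cap B_{e^{2s}}$ that is smooth away from $0$ and agrees
with $\{x_n>\psi\}$ in $B_{e^s}$. We choose it so that its smoothness
outside $B_1$ is controlled by $s$ alone.

On the graph, $r/\rho=1+o(1/m)$. For the weights used below, it therefore
changes only constants whether $t$ means $\log(1/r)$ or $\log(1/\rho)$.

\subsection{Modes that glide along the boundary}
Let $Y_\ell$ be the zonal spherical harmonic of degree $\ell\ge1$ on
$S^{n-2}$, equal to $1$ at its pole.

\begin{lemma}\label{lem:sectoral}
Let $j\ge1$ and $\ell\le2m(t_j)$. There is a harmonic function $S$ in
$D\cap\{|t-t_j|<4s\}$ such that $|S|\le2r^{\ell+1}$ and, on the graph,
\[
 S=0,\qquad\partial_nS=(1+o(1))\rho^\ell Y_\ell(x'/\rho).
\]
The factor $1+o(1)$ depends only on $\rho$.
\end{lemma}

\begin{proof}
Rescale so that $t_j=0$, and freeze $m$ and $K$ at $t_j$. Multiply $\psi$
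by a cutoff equal to $1$ for $|\log\rho|\le5s$ and supported in
$|\log\rho|\le6s$. Regard the result $\tilde\psi$ as a radial function on
$\R^d$, where $d=n-1+2\ell$. By \eqref{eq:y},
$0\le\tilde\psi\le K^3/m$ and $|\Delta\tilde\psi|\le K^3$.

Let $H$ be the bounded harmonic function in
$\{x_n>\tilde\psi\}\subset\R^{d+1}$ with boundary values $\tilde\psi$. It
depends only on $(\rho,x_n)$, and $0\le H\le K^3/m$. Put
$\zeta=x_n-\tilde\psi$. In the strip $0<\zeta<m^{-1/2}$, the function
$\mathcal B=K^3\zeta(2m^{-1/2}-\zeta)$ satisfies
\[
 \Delta\mathcal B\le2K^6m^{-1/2}-2K^3\le-K^3,
\]
and it equals $K^3/m$ on the upper side. Hence
$|H-\tilde\psi|\le\mathcal B$, and $|\partial_nH|\le2K^3m^{-1/2}$ on the
graph. The function $S=\rho^\ell Y_\ell\,(x_n-H)$ is harmonic in $n$
variables, because $d-1=n-2+2\ell$. It has the stated properties.
\end{proof}

\begin{lemma}\label{lem:sublevel}
For every $c\in\R$ and $\eps>0$, the set
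$\{|Y_\ell-c|\le\eps\}\subset S^{n-2}$ has measure at most
$C\ell^C\eps^{1/3}$.
\end{lemma}

\begin{proof}
As a function of the polar angle $\vartheta\in[0,\pi]$, $Y=Y_\ell$ is a
trigonometric polynomial of degree $\ell$ with $|Y|\le1$, and
\[
 Y''+(n-3)\cot\vartheta\,Y'+\ell(\ell+n-3)Y=0 .
\]
Put $\mathcal E=Y'^2+\ell(\ell+n-3)Y^2$. The function
$\mathcal E\sin^{2(n-3)}\vartheta$ is nondecreasing on $[0,\pi/2]$.
Bernstein's inequality gives $Y\ge\frac12$ on $[0,1/(2\ell)]$. By parity,
$\mathcal E\ge c\ell^{-C}$ everywhere.

Suppose that $|Y-c|\le\eps$ on an interval of length $l=\eps^{1/3}$. Since
$|Y'''|\le\ell^3$, Taylor's formula gives $|Y'|\le C\ell^3l^2$ and
$|Y''|\le C\ell^3l$ at the midpoint, where $\sin\vartheta\ge l/4$. The
equation then gives $\mathcal E\le C\ell^6l^2$. So either
$\eps\ge c\ell^{-C}$, and the claim is trivial, or each of the $O(\ell)$
components of the sublevel set has length less than $\eps^{1/3}$.
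\end{proof}

\subsection{Gluing the modes}

\begin{proposition}\label{prop:approx}
There are a smooth function $U$ on $\overline D\cap B_{e^s}\setminus\{0\}$
and a smooth positive function $W(t)$ on $t\ge-2s$ with the following
properties.
\begin{enumerate}[label=\textup{(U\arabic*)}]
\item $U=0$ on the graph, and $r^k|\nabla^kU|\le m^CW$ for $k\le4$.
\item $r^2|\Delta U|+r^3|\nabla\Delta U|\le e^{(2-s)K}\kappa W$.
\item Put $V(x')=\partial_nU(x',\psi(x'))$ and $\widehat V=\rho V/W$. On
each sphere $\{|x'|=\rho\}$, the set $\{|\widehat V|\le\eps\}$ has
normalized measure at most $e^K\eps^{1/3}$, for every $\eps>0$.
\item $W'/W=-(1+o(1))m$ and $|W''|\le Cm^2W$. For each $l\ge0$ there is an
integer $N$ such that $|W'/W+N|\le C_0K$ for $|t-l|\le s$, where $C_0$ is
an absolute constant.
\end{enumerate}
\end{proposition}

\begin{proof}
For $j\ge1$ put
\[
 d_j=\lfloor\Phi_j'(t_j)+K_j\rfloor,\qquad
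 \Sigma_j(t)=\Phi_j(t_j)-2sK_j+d_j(t-t_j).
\]
Let $S_j$ be the function in Lemma~\ref{lem:sectoral} with $\ell=d_j-1$,
multiplied by the constant that turns $r^{d_j}$ into $e^{-\Sigma_j}$. For
$\tau=t-t_j$ with $|\tau|\le4s$, \eqref{eq:Phi2} gives
\begin{equation}\label{eq:ratios}
 \frac{e^{-\Phi_j}}{e^{-\Sigma_j}}=e^{K_j(\tau-2s)+O(s^2)},\qquad
 \frac{e^{-\Phi_{j-1}}}{e^{-\Sigma_j}}=e^{K_j(-\tau-2s)+O(s^2)} .
\end{equation}
Choose cutoffs $\chi_j(t)$ and $\chi_j^*(t)$ equal to $1$ on
$[t_j+s,t_{j+1}-s]$ and on $[t_j-3s,t_j+3s]$, respectively, and supported
within distance $1$ of these intervals. Define
\[
 U=\sum_{j\ge0}\chi_jZ_j+\sum_{j\ge1}\chi_j^*S_j,\qquad
 W=\sum_{j\ge0}\chi_je^{-\Phi_j}+\sum_{j\ge1}\chi_j^*e^{-\Sigma_j}.
\]
By \eqref{eq:ratios}, wherever a cutoff is not constant, the amplitude of
its mode is at most $e^{-sK_j+O(s^2)}W$. At those times
$\kappa\ge e^{-2s}$. Each mode vanishes on the graph throughout the
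support of its cutoff. Schauder estimates on balls of radius $r/m$ now
give (U1) and (U2).

The decay rates of the modes present in an interval of length $2s$ differ
by $O(K)$, which gives (U4). At each time, at most one $Z_j$ and one $S_j$
are present. Hence $\widehat V=a(\rho)+b(\rho)Y_\ell$, with
$|a|+|b|\ge m^{-C}$. If $|a|\ge2|b|$, then $|\widehat V|\ge m^{-C}/3$.
Otherwise Lemma~\ref{lem:sublevel} applies. This proves (U3).
\end{proof}

\section{Correction by deformation of the boundary}\label{sec:linear}

Put $\delta=e^{-MK}\kappa$ and $\Wt=\delta W$. For a function $h(x')$, let
$[h]_t$ be the $C^{1,1/2}$ norm of $\xi\mapsto e^th(e^{-t}\xi)$ on
$\{\frac12\le|\xi|\le2\}$. Define
\[
 \mathcal H=\big\{h:\ h=0\text{ for }\rho\ge e^L,\quad
 [h]_t\le e^{-3MK/4}\kappa\text{ for all }t\ge-s\big\}.
\]
This is a compact convex subset of $C(\R^{n-1})$. Let $\chi$ be a radial
cutoff equal to $1$ on $B_{e^{L+1}}$ and supported in $B_{e^{L+2}}$. For
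$h\in\mathcal H$ put
\[
 \Psi_h(x)=x+\chi(x)h(x')e_n,\qquad D_h=\Psi_h(D).
\]
The domain $D_h$ is obtained by replacing $\psi$ with $\psi+h$. It lies in
$\R^n_+$, by \eqref{eq:y}. We identify $\partial D_h$ with $\partial D$
through $\Psi_h$. All bounds below are uniform in $h$.

\subsection{Solutions in the half-space}
Let $\mathcal N$ be the fundamental solution, with
$\Delta\mathcal N=\delta_0$. The next lemma starts from the truncated
Newtonian kernel, as in \cite{Sawyer}. It then removes the degrees near
$N$ by placing sources in the lower half-space.

\begin{lemma}\label{lem:half}
Let $1\le\Lambda\le N$ be integers. Let $f$ vanish outside
$\R^n_+\cap\{0\le t\le1\}$ and satisfy $|f|\le r^{N-2}$. There is a
function $w$, linear in $f$, with $\Delta w=f$ in $\R^n_+$ and
\[
 |w|+r|\nabla w|+r^{3/2}[\nabla w]_{C^{1/2}(B(x,r/4N))}
 \le N^Ce^{C\Lambda}r^Ne^{-\Lambda|t|}.
\]
\end{lemma}

\begin{proof}
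For $|x|<|z|$ expand $\mathcal N(x-z)=\sum_k\mathcal N_k(x,z)$. Here
$\mathcal N_k(\cdot,z)$ is a homogeneous harmonic polynomial of degree
$k$, and $|\mathcal N_k|\le C(k+1)^n|x|^k|z|^{2-n-k}$. Put
\[
 p_k=\int\mathcal N_k(\cdot,z)f(z)\,dz,\qquad
 w_0=\mathcal N*f-\sum_{k<N}p_k .
\]
Then $|p_k|\le C(k+1)^ne^{|k-N|}r^k$. The kernel of $w_0$ is bounded by
\[
 C(|x|/|z|)^N\big(N^{n+1}|z|^{2-n}+|x-z|^{2-n}\big).
\]
To see this, use the tail of the series when $|x|\le e^{-1/N}|z|$, and the
finite sum otherwise. Hence $|w_0|\le CN^{n+1}r^N$ everywhere. For $t\ge2$
we have $w_0=\sum_{k\ge N}p_k$. For $t\le0$ we have
$|\mathcal N*f|\le C=Cr^Ne^{-N|t|}$.

Let $\Pi(\zeta)=\sum_{l=0}^{2\Lambda}c_l\zeta^l$ satisfy
$\Pi(e^{(k-N)/\Lambda})=(-1)^{k+1}$ for $|k-N|\le\Lambda$. The nodes lie
in $[e^{-1},e]$. The product of the distances from any node to the others
is at least $(e\Lambda)^{-2\Lambda}(\Lambda!)^2\ge e^{-4\Lambda}$. So
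Lagrange's formula gives $\sum|c_l|\le e^{C\Lambda}$. Define
\[
 w(x)=w_0(x)+\sum_{l=0}^{2\Lambda}c_le^{-lN/\Lambda}w_0(-e^{l/\Lambda}x).
\]
The added terms are harmonic in $\R^n_+$, and
$|w|\le N^Ce^{C\Lambda}r^N$. Passing from $w_0$ to $w$ multiplies $p_k$ by
$1+(-1)^k\Pi(e^{(k-N)/\Lambda})$. This factor vanishes for
$|k-N|\le\Lambda$, and it is always at most $e^{C\Lambda+2|k-N|}$. Summing
the remaining terms for $|t|\ge4$ gives the factor $e^{-\Lambda|t|}$.
Finally, $\Delta w$ is supported in $|t|\le3$ and bounded by
$e^{C\Lambda}r^{N-2}$. Interior estimates give the derivative bounds.
\end{proof}

\subsection{Extension of boundary values}

\begin{lemma}\label{lem:extend}
There is a linear operator $E_h$ with the following properties. If
$g\in C(\partial D_h)$ and $|g|\le\Wt$, then $E_hg$ is continuous on
$\overline{D_h}$ and has boundary values $g$. Moreover $|E_hg|\le C\Wt$,
and
\[
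 \frac{r^2|\Delta E_hg(x)|}{\Wt(x)}
 \le m^Cr^{1-n}\int_{\partial D_h\cap B(x,r/2)}\frac{|g|}{\Wt}\,dS .
\]
\end{lemma}

\begin{proof}
Cover $B_{e^{2s}}\setminus\{0\}$ by balls $B_k$ of radius
$\varrho_k\asymp r/m$, whose fourfold dilates have bounded overlap. The
weight $\Wt$ is comparable to a constant on $4B_k$. Take a subordinate
partition of unity $\varphi_k$, and cutoffs $\zeta_k$ equal to $1$ on
$2B_k$ and supported in $3B_k$. Let $w_k$ be harmonic in $D_h$ with
boundary values $\varphi_kg$, and put $E_hg=\sum\zeta_kw_k$.

The Green function $G_h$ of $D_h$ is bounded by $C|x-z|^{2-n}$. The
boundary is uniformly $C^{1,1/2}$ at scale $\varrho_k$ in $4B_k$. The
boundary gradient estimate for $G_h$ therefore gives
$|w_k|\le C\varrho_k^{1-n}\int|\varphi_kg|$ outside $\frac32B_k$. A second
application gives $|\nabla w_k|\le C\varrho_k^{-n}\int|\varphi_kg|$ on
$3B_k\setminus2B_k$. This bounds $\Delta(\zeta_kw_k)$ as required. The
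bound for $E_hg$ follows from the maximum principle.
\end{proof}

\subsection{The linearized problem}
Let $\Xi\ge\sup_{D\setminus B_1}\Wt$ be a large constant, chosen after
$t_*$. For functions $f$ on $D_h$ put
\[
 \|f\|=\max\Big\{\sup_{r\le1}\frac{r^2|f|}{\Wt},\
 \sup_{r>1}\frac{|f|}\Xi\Big\}.
\]

Sources in $\{r>1\}$ will be replaced by small bumps. Partition
$D\setminus B_{9/10}$ into finitely many measurable cells $\mathcal C_i$
with nonempty interior and small diameter. Choose two interior points in
each cell, and denote their images under $\Psi_h$ by $x_i^\pm$. Fix
$\varrho_0>0$ so that, for every $h$, the balls $B(x_i^\pm,2\varrho_0)$
are disjoint and lie in $\Psi_h(\mathcal C_i)$. Let $\beta_i^\pm$ be the
translate to $x_i^\pm$ of a fixed smooth radial function of integral $1$
supported in $B_{\varrho_0}$.

Let $f$ be bounded, supported in $\bigcup_i\Psi_h(\mathcal C_i)$, and of
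integral zero on each $\Psi_h(\mathcal C_i)$. Solve $\Delta w=f$ in $D_h$
with zero boundary values. Let $T_hf$ be $w$ times a fixed cutoff that
vanishes in $B_{1/4}$ and equals $1$ outside $B_{1/2}$. For $|x|\le0.6$,
the function $G_h(x,\cdot)$ is uniformly H\"older continuous on
$\{r\ge0.8\}$. Hence $\sup_{B_{0.6}}|w|/\|f\|_{L^1}$ tends to $0$ with the
diameter of the cells. Using the gradient estimate, we fix the cells so
small that
\begin{equation}\label{eq:T}
 \|\Delta T_hf-f\|\le\frac{\|f\|_{L^1}}{80\,\Xi|D|}.
\end{equation}
From now on $C'$ denotes constants that may depend on all choices made so
far.

\begin{proposition}\label{prop:linear}
There are $L$ and $C_1\ge10$, depending only on $n$, with the following
property when $M=4C_1$. For $h\in\mathcal H$ and $\|f\|\le1$ there are
$w\in C(\overline{D_h})$, $k\in\mathcal H$ and numbers $a_i$, linear in
$f$, such that
\[
 \Delta w=f+\sum_ia_i\beta_i^+\quad\text{in }D_h,\qquad
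 w=-kV\quad\text{on }\partial D_h,
\]
and $|w|\le C'W$, $|a_i|\le4\Xi|\mathcal C_i|$.
\end{proposition}

\begin{proof}
It suffices to construct linear maps that solve the problem up to an error
$f'$ in the equation, with $\|f'\|\le\frac12$, and with half the stated
bounds. Iteration then gives the result.

\emph{Step 1: the region $r>1$.} Let $f^{\rm out}$ be the restriction of
$f$ to $\{r>1\}$, and put
$a_i=-\int_{\Psi_h(\mathcal C_i)}f^{\rm out}$. Then
$|a_i|\le2\Xi|\mathcal C_i|$. The function
$T_h(f^{\rm out}+\sum a_i\beta_i^+)$ has zero boundary values and is
bounded by $C'W$. By \eqref{eq:T}, its error has norm at most $1/20$.

\emph{Step 2: the shells.} For an integer $l\ge0$, let $f_l$ be the
restriction of $f$ to $\{l\le t<l+1\}$, extended by zero. Write $K=K(l)$.
Since $|\delta'/\delta|\le1$, (U4) gives an integer $N\asymp m$ with
\[
 |\Wt'/\Wt+N|\le(C_0+1)K\qquad\text{for }|t-l|\le s .
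\]
Apply Lemma~\ref{lem:half} after rescaling, with
$\Lambda=\lceil(C_0+2)K\rceil$. We obtain a solution of $\Delta w_l=f_l$
in $D_h$. Its local $C^{1,1/2}$ norm, in the sense of that lemma, is at
most
\[
 e^{(C_2-|t-l|)K}\,\Wt\qquad\text{for }|t-l|\le s,
\]
where $C_2\ge2$ depends only on $n$. Put $L=C_2+2$. Let $\theta_l(t)$ be a
cutoff equal to $1$ for $|t-l|\le L-1$ and supported in $|t-l|<L$. Then
$\|\Delta(\theta_lw_l)-f_l\|\le Ce^{-K}$.

\emph{Step 3: the boundary values.} Let $g_l$ be the trace of
$\theta_lw_l$ on $\partial D_h$. Put $\eta=e^{-6(C_2+3)K}$ and
\[
 k_l=-\frac{\rho g_l}W\,\frac{\widehat V}{\widehat V^2+\eta^2},
 \qquad\text{so that}\qquad
 g_l+k_lV=g_l\,\frac{\eta^2}{\widehat V^2+\eta^2}.
\]
Apply (U3) with $\eps=\eta^{1/2}$. It shows that the mean of
$\eta^2/(\widehat V^2+\eta^2)$ over each sphere $\{|x'|=\rho\}$ is at most
$\eta+e^K\eta^{1/6}$. Lemma~\ref{lem:extend} therefore gives
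\[
 \|\Delta E_h(g_l+k_lV)\|\le m^Ce^{C_2K}(\eta+e^K\eta^{1/6})\le e^{-K}.
\]
The function $\theta_lw_l-E_h(g_l+k_lV)$ has boundary values $-k_lV$. By
(U1), $[k_l]_t\le e^{CK}\eta^{-3}\delta$.

Each point belongs to at most $2L+4$ of the supports, so we may sum over
$l$. The total error in Steps 2 and 3 has norm $o(1)$. The sum
$k=\sum k_l$ vanishes for $\rho\ge e^L$. It satisfies
$[k]_t\le\frac12e^{C_1K}\delta$, where $C_1\ge C_2+10$ depends only on
$n$. With $M=4C_1$ we have $e^{C_1K}\delta=e^{-3MK/4}\kappa$, which is the
bound that defines $\mathcal H$. Finally, the sum of the functions
constructed in Step 3 is bounded by $Ce^{C_2K}\delta W\le C'W$.
\end{proof}

\section{Global solutions with infinite vanishing order}\label{sec:global}

We first solve the problem with the boundary condition
\begin{equation}\label{eq:scaled}
 \partial_\nu u=\lambda_0u-\mu|u|^{p-1}u,\qquad
 \mu=\lambda_0^{1+(1-p)/2},
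\end{equation}
where $\lambda_0$ is large and is chosen last. The constants $C'$ do not
depend on $\lambda_0$.

\subsection{Small holes as point sources}

\begin{lemma}\label{lem:hole}
Let $1/C'\le|A|\le C'$, and let $H$ be harmonic in $B_{\varrho_0/2}$ with
$|H|\le C'$. If $\lambda_0$ is large, there are a radius
$\varrho\asymp1/\lambda_0$ and a function $H^*$, harmonic outside
$B_\varrho$ and $C^1$ up to $\partial B_\varrho$, with the following
properties. We have $|H^*|\le C'\varrho|x|^{1-n}$. The function
$A\mathcal N+H+H^*$ does not vanish on $\partial B_\varrho$ and satisfies
\eqref{eq:scaled} there, with $\nu=-x/|x|$. Both $\varrho$ and $H^*$
depend continuously on $(A,H)$.
\end{lemma}

\begin{proof}
Write $A\mathcal N=A'|x|^{2-n}$ and
$H^*(\varrho x)=A'\varrho^{2-n}\varphi(x)$. Here $\varphi$ is harmonic for
$|x|>1$, tends to $0$ at infinity, and has mean zero on the unit sphere.
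Put $b=\lambda_0\varrho$,
$\tilde H(x)=\varrho^{n-2}H(\varrho x)/A'$ and
$\Upsilon=1+\varphi+\tilde H$. On the unit sphere, \eqref{eq:scaled}
becomes
\[
 n-2-\partial_r(\varphi+\tilde H)-b\Upsilon
 +\mu|A'|^{p-1}\varrho^{1+(n-2)(1-p)}\Upsilon^p=0 .
\]
Regard the left side as a map of $(\varphi,b)\in C^{1,1/2}\times\R$ into
$C^{1/2}(S^{n-1})$, near $(0,n-2)$. Since $n\ge3$, it converges in $C^1$,
as $\lambda_0\to\infty$, to $n-2-\partial_r\varphi-b(1+\varphi)$.

This limit vanishes at $(0,n-2)$. Its derivative there is
$(\varphi,b)\mapsto-\partial_r\varphi-(n-2)\varphi-b$, which multiplies
spherical harmonics of degree $k\ge1$ by $k$. By Schauder theory and the
Fredholm alternative, it is an isomorphism. The contraction principle
gives a small solution that depends continuously on the data. Since
$\varphi$ has mean zero, $|\varphi|\le C|x|^{1-n}$.
\end{proof}

\subsection{The nonlinear problem}

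\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let $\mathcal X$ be the set of triples $(h,g,f_*)$ of the following kind.
The function $h$ belongs to $\mathcal H$. The function
$g\in C(\partial D)$ satisfies $|g|\le e^{-K}\Wt$. The datum $f_*$
consists of one continuous function for each $x_i^\pm$, bounded by $\Xi/8$
and supported in $\{\varrho_0/2\le|x|\le\varrho_0\}$. We translate these
functions to the points $x_i^\pm$ and regard their sum as a source on
$D_h$. With the supremum norms, $\mathcal X$ is closed and convex. We
define a map of $\mathcal X$ into itself.

\emph{Step 1: the new deformation.} Extend $U$ by a finite-order
reflection to a $C^4$ function on the strip $|x_n-\psi|\le r/m$, keeping
the derivative bounds in (U1). The trace of $\chi U$ on $\partial D_h$ is
$hV+R_h$. Taylor's formula, (U1), (U2) and $s\ge M+10$ give
\[
 |R_h|\le e^{-K}\Wt,\qquad
 r^2|\Delta U|\le e^{-K}\Wt\quad\text{in }D_h\cap B_{e^{L+2}} .
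\]
Indeed, the terms quadratic in $h$ are at most
$m^Ce^{-3MK/2}\kappa^2W$. We take $\Xi$ so large that
$|\Delta(\chi U)|\le\Xi/8$ for $r>1$. Put
\[
 f_1=5\Xi\sum_i|\mathcal C_i|(\beta_i^+-\beta_i^-),\qquad
 v_0=\chi U+T_hf_1+E_h(g-R_h).
\]
By \eqref{eq:T} and Lemma~\ref{lem:extend},
$\|\Delta v_0-f_1\|\le\frac12$. Apply Proposition~\ref{prop:linear} to
$f=f_*+f_1-\Delta v_0$, and put $v=v_0+w$. Then $k\in\mathcal H$, and
\begin{equation}\label{eq:v}
 \Delta v=f_*+\sum_{i,\pm}A_i^\pm\beta_i^\pm\ \text{ in }D_h,\qquad
 v=g+(h-k)V\ \text{ on }\partial D_h,
\end{equation}
where $\Xi|\mathcal C_i|\le|A_i^\pm|\le9\Xi|\mathcal C_i|$. Lemmas
\ref{lem:zonal} and \ref{lem:sectoral} give $|U|\le CW$ in $D$, and the
same bound holds for the extension. Hence $|v|\le C'W$.

\emph{Step 2: the new boundary values.} Put $Q=Cm^2/r^2$, with $C$ so
large that $|\Delta W|\le QW/2$. Choose $C_3$, independent of $\lambda_0$,
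so that $|\Delta v|+Q|v|\le C_3QW/2$. Let $b(z)$ equal
$\mu|z|^{p-1}z-\lambda_0z$ for $|z|\le C_3\sup W$, and extend it by
constants. Since $\mu/\lambda_0\to\infty$, the function $b$ is
nondecreasing for large $\lambda_0$, and
$zb(z)\ge\frac\mu2|z|^{p+1}$ on that interval. The problem
\begin{equation}\label{eq:screened}
 (-\Delta+Q)z=-\Delta v+Qv\ \text{ in }D_h,\qquad
 \partial_\nu z=-b(z)\ \text{ on }\partial D_h
\end{equation}
is the Euler equation of a strictly convex coercive functional on
$\{z\in H^1(D_h):\int Qz^2<\infty\}$. It therefore has a unique solution.

By (U4), $W$ decays faster than every power of $r$, so $mW^{1-p}/r$ is
bounded. Thus $b(C_3W)\ge C_3|\nabla W|$ for large $\lambda_0$, and $C_3W$
is a supersolution of \eqref{eq:screened}. Testing with
$(\pm z-C_3W)_+$ gives $|z|\le C_3W$. Now apply Lemma~\ref{lem:trace} on
balls of radius $r/m$, with $M_0=C'W$ and $a=\mu W^{p-1}/C'$. On
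$\partial D_h$ this gives
\[
 |z|\le C'W\Big(\frac{mW^{1-p}}{\mu r}\Big)^\alpha\le e^{-K}\Wt .
\]
The last inequality holds for large $\lambda_0$, because
$e^K/\delta\le C'e^{t}$ and $W$ decays faster than every power of $r$. Let
$\tilde g$ be the trace of $z$.

\emph{Step 3: the new source.} Near $x_i^\pm$, the function
$H_i^\pm=v-A_i^\pm\mathcal N*\beta_i^\pm$ is harmonic in the ball of
radius $\varrho_0/2$ and bounded by $C'$. Lemma~\ref{lem:hole} gives a
radius $\varrho_i^\pm$ and a function $H_i^{\pm*}$. Let $\zeta_i^\pm$ be
the translate of a fixed cutoff equal to $1$ on $B_{\varrho_0/2}$ and
supported in $B_{\varrho_0}$. Put
\[
 \tilde f_*=-\sum_{i,\pm}[\Delta,\zeta_i^\pm]H_i^{\pm*}.
\]
Then $|\tilde f_*|\le C'/\lambda_0\le\Xi/8$ for large $\lambda_0$.

\emph{Step 4: a fixed point.} The map
$(h,g,f_*)\mapsto(k,\tilde g,\tilde f_*)$ sends $\mathcal X$ into itself.
Its image is relatively compact. Indeed, $\mathcal H$ is compact, and the
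functions $\tilde f_*$ have uniformly bounded derivatives. The functions
$z$ are uniformly H\"older continuous away from $0$ and tend to $0$
uniformly there.

The map is also continuous. If the triples converge, then the domains
converge in $C^1$ and remain uniformly $C^{1,1/2}$ away from $0$. The
construction of $v$ and $k$ uses fixed cutoffs, Newtonian potentials,
Dirichlet problems in $D_h$, and integrals over $\Psi_h(\mathcal C_i)$. By
the uniform estimates and uniqueness for the Dirichlet problem, each of
these operations passes to the limit. Here solutions converge locally
uniformly, and sources, extended by zero, converge boundedly almost
everywhere. The iteration in Proposition~\ref{prop:linear} converges
geometrically, uniformly in $h$. Continuity of $z$ follows from
compactness and uniqueness in \eqref{eq:screened}. Continuity of
$\tilde f_*$ follows from Lemma~\ref{lem:hole}.

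Schauder's theorem gives a fixed point. At this point $k=h$, so
\eqref{eq:v} gives $v=g=z$ on $\partial D_h$. The difference $z-v$ is
continuous on $\overline{D_h}$ and is annihilated by $-\Delta+Q$. By the
maximum principle, $v=z$. Thus $v\in H^1(D_h)$ satisfies
\eqref{eq:scaled} on $\partial D_h$. The restriction on test functions in
\eqref{eq:screened} is harmless, because functions that vanish near $0$
are dense in $H^1(D_h)$.

Define $\Om=D_h\setminus\bigcup\overline{B(x_i^\pm,\varrho_i^\pm)}$ and
\[
 u=v+\sum_{i,\pm}\Big(A_i^\pm\big(\mathcal N(\cdot-x_i^\pm)
 -\mathcal N*\beta_i^\pm\big)+\zeta_i^\pm H_i^{\pm*}\Big).
\]
By the mean value property, each added term is supported in
$\overline{B(x_i^\pm,\varrho_0)}$. By \eqref{eq:v} and $f_*=\tilde f_*$,
the function $u$ is harmonic in $\Om$. It equals $v$ near $\partial D_h$,
and near each hole it is the function of Lemma~\ref{lem:hole}. Hence $u$
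is nontrivial and satisfies \eqref{eq:scaled} on all of $\partial\Om$.
Since $|u|\le C'W$ near $0$, we have $\ord_0u=\infty$.

\emph{Step 5: the geometry.} Since $x'\cdot\nabla\psi-\psi=-\rho y'$,
\eqref{eq:xnu} and \eqref{eq:y} give, near $0$,
\[
 -\frac{x\cdot\nu}r\le\big(y'+Ce^{-3MK/4}\kappa\big)_+
 \le\big(\tfrac\pi2\gamma'+o(1)\big)\sigma\le c_*\sigma,
 \qquad c_*<1 .
\]
Moreover,
\[
 |\nabla(\psi+h)|\le CK^2/m\le C'e^{-\gamma I},\qquad[\psi+h]_t\le C .
\]
Consider two points of $\R^{n-1}$ at a small distance $d$, and let $\rho$
be the larger of their norms. If $d\le\rho^2$, the gradients of $\psi+h$
at these points differ by at most $C'(d/\rho)^{1/2}\le C'd^{1/4}$.
Otherwise they differ by at most
$C'\exp(-\gamma I(\frac12\log\frac1d))$. The hypothesis on $\sigma$ gives
$I(2t)-I(t)\le C'$, so both bounds imply \eqref{eq:modulus}. The rest of
the boundary is $C^{1,1/2}$.

Finally put $\varsigma=\lambda_0/\lambda$. The function
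$(\varsigma/\mu)^{1/(1-p)}u(x/\varsigma)$ solves \eqref{eq:problem} on
$\varsigma\Om$. This dilation and the shift by $t_*$ only translate $t$ by
a constant. Since $\sigma'/\sigma\to0$ and $c_*<1$, both \eqref{eq:star}
and \eqref{eq:modulus} hold for the original gauge.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(1) Sufficiency is Theorem~\ref{thm:finite}(i). If $I(\infty)=\infty$, put
$\sigma_1=\sigma/(1+t\sigma)$. This is a gauge, and
\[
 \tfrac12\min(\sigma,1/t)\le\sigma_1\le\min(\sigma,1/t).
\]
It is not integrable. Indeed, either $\sigma\le1/t$ eventually, or
monotonicity gives $\int_{t/2}^t\sigma_1\ge\frac14$ for arbitrarily large
$t$. Apply Theorem~\ref{thm:example} to $\sigma_1$.

(2) A convex domain satisfies \eqref{eq:star} for every gauge. In the
other two cases, choose coordinates with $\nabla\psi(0)=0$ and use
\[
 x'\cdot\nabla\psi(x')-\psi(x')
 =\int_0^1x'\cdot\big(\nabla\psi(x')-\nabla\psi(vx')\big)\,dv .
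\]
For a Dini modulus this gives \eqref{eq:star} with a continuous,
nonincreasing, integrable function $\sigma_0$. For large $t$, it is
majorized by the integrable gauge $2t^{-2}\int_0^tv\sigma_0(v)\,dv$. So
Theorem~\ref{thm:finite}(i) applies. For the logarithmic modulus, take
$\sigma=b'/(1+t)$ with $b<b'<\pi/2$. Then Theorem~\ref{thm:finite}(ii)
applies with $\gamma=1/b'$.

(3) Here $e^{-\gamma I(t)}=(1+t)^{-\gamma b}$. Apply
Theorems~\ref{thm:finite} and~\ref{thm:example} with $\gamma=a/b$.
\end{proof}

\end{document}
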